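\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\newenvironment{proof}{\noindent {\it Proof.~~}\ }{\ \rule{1mm}{2mm}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}
\newtheorem{theirlemma}[theirtheorem]{Lemma}

\begin{document}
\title{A short proof of Hamidoune's $\frac{2|G|}{3}$--Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ generate an abelian group $G$, and let $S+T$ be an aperiodic sumset
with $0\in S\cap T$, $2\le|S|\le|T|$ and $|S+T|=|S|+|T|-1\le\frac{2|G|+2}{3}$.
Hamidoune's $\frac{2|G|}{3}$--Theorem says that $S$ and $T$ are quasi-periodic
with respect to any hyper-atom $H$ of $S$, and that modulo $H$ they are
arithmetic progressions with a common difference. We give a short proof whose
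only outside ingredient is Kneser's Theorem. It allows the bound
$\frac{2|G|+2}{3}$ to be relaxed to $|G|-|S|+1$.
\end{abstract}

\section{Introduction}

A subset $A$ of an abelian group $G$ is {\em aperiodic} if $A+x\ne A$ for every
$x\ne0$. Given a subgroup $H$, it is {\em $H$--quasi-periodic} if
$A\setminus(x+H)$ is a union of $H$--cosets for some $x$. We shall need the
following classical inequality.

\begin{theirtheorem}[Kneser \cite{kneser,tv}]\label{kneser}
If $X$ and $Y$ are finite nonempty subsets of an abelian group and $X+Y$ is
aperiodic, then $|X+Y|\ge|X|+|Y|-1$.
\end{theirtheorem}

Kemperman \cite{kemp} described the cases of equality. Hamidoune
\cite{hyper,applied} derived that description from his
$\frac{2|G|}{3}$--Theorem, in which the relevant subgroup, a {\em hyper-atom},
is determined by one of the two sets alone (definitions are in Section 2).
We prove the theorem in the following form.

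\begin{theorem}\label{main}
Let $S$ and $T$ be finite subsets of a nonzero abelian group $G$, where $S$
generates $G$, $0\in S\cap T$ and $|S|\le|T|$. Suppose that $S+T$ is aperiodic,
that $|S+T|=|S|+|T|-1$, and that
\begin{equation}\label{room}
|G\setminus(S+T)|\ge|S|-1.
\end{equation}
Let $H$ be a hyper-atom of $S$, with canonical morphism $\phi:G\to G/H$. Then
$\phi(S)$ and $\phi(T)$ are arithmetic progressions with a common difference,
and $S$ and $T$ are $H$--quasi-periodic. More precisely, the difference can be
chosen so that each set contains every coset of its progression, except
possibly the last.
\end{theorem}

In place of (\ref{room}), Hamidoune assumes $|S+T|\le\frac{2|G|+2}{3}$. This
gives
$$|G\setminus(S+T)|\ge\tfrac12|S+T|-1\ge|S|-\tfrac32,$$
and hence (\ref{room}). So Theorem \ref{main} contains the
$\frac{2|G|}{3}$--Theorem. One cannot replace $|S|-1$ by $|S|-2$ in
(\ref{room}), as $S=\{0,1,3\}$ and $T=\{0,1,2,4\}$ in $\mathbb Z/7\mathbb Z$
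show.

The proofs in \cite{hyper,applied} combine Kneser's Theorem with the structure
of $1$--atoms and $2$--atoms \cite{iso}, a consequence of Menger's Theorem, a
deletion lemma for Vosper subsets, and a series of density estimates. Another
route to critical pairs is the proof of Kemperman's Theorem by Boothby, DeVos
and Montejano \cite{bdm}, which proceeds by minimal counterexamples and repeated
modification of the sets. Here two direct arguments suffice. In Section 3, the
isoperimetric inequality is applied to $A+A$, for a suitable minimal set $A$,
and gives a criterion for $\phi(S)$ to be a progression. In Section 4, it is
applied inside a single coset. The resulting inequality is summed in Section 5
to prove the theorem, and Kneser's Theorem enters only at the last step.

Several ideas are borrowed. Fragments, hyper-atoms, the intersection of
translates of a minimal fragment, and the statement of Proposition \ref{ap} are
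Hamidoune's \cite{iso,hyper}. The first observation in Step 1 of its proof, a
form of Dyson's transform, is used by Hamidoune, Serra and Z\'emor in
\cite[proof of Theorem 7]{hsz} and in \cite{chowla}. The count of three
translates in Step 2 also occurs in \cite{chowla}. Lemma \ref{count} is a close
relative of the Purification Lemma of \cite{bdm}, and, as in that paper, we
treat $T$ and the complement of $S+T$ symmetrically.

\section{Terminology and preliminaries}

Let $S\ne G$ be a finite generating subset of an abelian group $G$, with
$0\in S$. Its {\em connectivity} $\kappa=\kappa_1(S)$ is the largest integer for
which the {\em isoperimetric inequality}
\begin{equation}\label{iso}
|X+S|\ge|X|+\kappa
\end{equation}
holds for all finite nonempty $X$ with $X+S\ne G$. Such a set $X$ is a
{\em fragment} (a $1$--fragment in \cite{hyper}) if it gives equality. A
{\em hyper-atom} of $S$ is a subgroup of largest order among those that are
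fragments. These notions do not change when $S$ is replaced by $S-s$ with
$s\in S$.

Hyper-atoms exist, although the proof will not use this. Indeed, if $X$ is a
fragment and $K$ is the stabilizer of $X+S$, then Theorem \ref{kneser} in $G/K$
gives $|X+S|\ge|X|+|K+S|-|K|$, so $K$ is a fragment. Also, a subgroup that is a
fragment has order at most $\kappa$.

Whenever a hyper-atom $H$ is given, $\phi:G\to G/H$ is the canonical morphism,
and we write
$$h=|H|,\qquad P=\phi(S)\setminus\{0\},\qquad u=|P|.$$
Then $\kappa=|H+S|-|H|=uh$. We have $u\ge1$, because $S$ generates $G$ and
$H\ne G$. Taking $X=\{0\}$ in (\ref{iso}) gives the first inequality in
\begin{equation}\label{size}
uh<|S|\le(u+1)h.
\end{equation}
An element $x\in G$ lies {\em over} $J\subset G/H$ if $\phi(x)\in J$. For
$X\subset G$ and $j\in G/H$, we put $X_j=X\cap\phi^{-1}(j)$.

\begin{theirlemma}[folklore]\label{pigeon}
If each of $X$ and $Y$ lies in a coset of a finite subgroup $H$, and
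$|X|+|Y|>|H|$, then $X+Y$ is a full $H$--coset.
\end{theirlemma}

Indeed, for $z\in X+Y+H$, the sets $X$ and $z-Y$ lie in the same coset and are
too large to be disjoint.

\section{Hyper-atoms}

\begin{proposition}\label{ap}
Let $H$ be a hyper-atom of $S$, with $2u<|G/H|$. Suppose that some finite set
$A\subset G/H$ satisfies
$$|A|\ge2,\qquad |(G/H)\setminus(A+\phi(S))|\ge2,\qquad
|A+\phi(S)|\le|A|+u.$$
Then $\phi(S)$ is an arithmetic progression.
\end{proposition}

\begin{proof}
Let $X\subset G/H$ be finite and nonempty, with $X+\phi(S)\ne G/H$. Applying
(\ref{iso}) to $\phi^{-1}(X)$ gives $|X+\phi(S)|\ge|X|+u$. By the maximality of
$H$, equality is impossible when $X$ is a nonzero subgroup. We may therefore
rename $G/H$ and $\phi(S)$ as $G$ and $S$, so that $2|S|-2<|G|$ and, for finite
nonempty $X$ with $X+S\ne G$,
\begin{equation}\label{cauchy}
|X+S|\ge|X|+|S|-1,\quad\mbox{strictly if $X$ is a nonzero subgroup.}
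\end{equation}

Choose $A$ as in the statement with $a=|A|$ minimal, and translate it so that
$0\in A$. Put $W=A+S$. By (\ref{cauchy}), $|W|=a+|S|-1$. Minimality has two
consequences.
\begin{itemize}
\item[(i)] If $X$ is a proper subset of a translate of $A$, and
$|X+S|\le|X|+|S|-1$, then $|X|\le1$.
\item[(ii)] $|G\setminus W|\ge a$.
\end{itemize}
The first is immediate. For the second, we may suppose $G$ finite and put
$A'=-(G\setminus W)$. Then $A'+S$ misses $-A$, so
$|A'+S|\le|G|-a=|A'|+|S|-1$. Thus $A'$ is an admissible choice, and $|A'|\ge a$.

\medskip
{\bf Step 1.} {\em For distinct $x,y\in A$, the set $V=(W+x)\cup(W+y)$ is not
$G$, and}
\begin{equation}\label{double}
|A+A|\le|V|-|S|+1\le2a-1.
\end{equation}

Take $z\in W+A$, and let $X=\{v\in A: z-v\notin W\}$, a proper subset of $A$.
The set $X+S$ misses $z-A$, since $v+s=z-v'$ with $s\in S$ and $v'\in A$ implies
$z-v=v'+s\in W$. Exactly $a-|X|$ elements of $z-A$ lie in $W$. Therefore
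$$|X+S|\le|W|-(a-|X|)=|X|+|S|-1,$$
and $|X|\le1$ by (i). In particular $x$ and $y$ are not both in $X$, that is,
$z\in V$. This shows that $A+A+S=W+A=V$.

Both $W+x$ and $W+y$ contain $S+x+y$. So
$|V|\le2|W|-|S|=|W|+a-1$, which is less than $|G|$ by (ii). Applying
(\ref{cauchy}) to $A+A$ gives (\ref{double}).

\medskip
{\bf Step 2.} $a=2$.

Suppose that $a\ge3$. Three translates of $A$ meeting pairwise in at most one
point cover at least $3a-3>2a-1$ points. So, by (\ref{double}), there are
distinct $x,y\in A$ such that $X=(A+x)\cap(A+y)$ has at least two elements. Put
$Y=(A+x)\cup(A+y)$. Then $Y+S=V\ne G$ and $X+S\subset(W+x)\cap(W+y)$. By
(\ref{cauchy}),
$$|X+S|\le2|W|-|Y+S|\le2a-|Y|+|S|-1=|X|+|S|-1.$$
Now (i) forces $A+x=A+y$. Hence $|V|=|W|$, and (\ref{double}) gives
$|A+A|\le a$. Since $0\in A$, we get $A+A=A$. So $A$ is a nonzero subgroup,
contrary to (\ref{cauchy}).

\medskip
We now have $A=\{0,g\}$ and $|S\cup(S+g)|=|S|+1$. Thus $S$ is the disjoint union
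of one progression with difference $g$ and some full cosets of
$K=\langle g\rangle$. If a full coset occurred, we would have $|K|\le|S|-1$ and
$$|K+S|\le|K|+|S|-1\le2|S|-2<|G|,$$
again contrary to (\ref{cauchy}). So $S$ is a progression.
\end{proof}

\section{A counting lemma}

Let $H$ be a hyper-atom of $S$ and let $T$ be a finite subset of $G$. Partition
$G$ into the three sets
$$T,\qquad B=(T+S)\setminus T,\qquad D=G\setminus(T+S).$$
For $J\subset G/H$, let $t(J)$, $b(J)$ and $d(J)$ be the numbers of elements of
$T$, $B$ and $D$ over $J$. We write $t(j)$ for $t(\{j\})$, and so on. Thus
$t(j)+b(j)+d(j)=h$ for every $j$.

\begin{lemma}\label{count}
If $I\subset\phi(T)$ and $J\subset\phi(D)$, then
$$d(I+P)\le b(I)\qquad\mbox{and}\qquad t(J-P)\le b(J).$$
\end{lemma}

\begin{proof}
Let $i\in\phi(T)$. The set $T_i+S$ lies over $i+\phi(S)$, that is, in $u+1$
cosets, and these do not cover $G$. By (\ref{iso}) it has at least $t(i)+uh$
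elements, and it misses $D$. Hence
\begin{equation}\label{winT}
d(i+\phi(S))\le h-t(i).
\end{equation}
Similarly, for $j\in\phi(D)$, the set $D_j-S$ lies over $j-\phi(S)$ and misses
$T$. It has at least $d(j)+uh$ elements, by (\ref{iso}) applied to $-D_j$. Hence
\begin{equation}\label{winD}
t(j-\phi(S))\le h-d(j).
\end{equation}
Subtracting $d(i)$ from (\ref{winT}) and $t(j)$ from (\ref{winD}) gives
$d(i+P)\le b(i)$ and $t(j-P)\le b(j)$. Now sum over $I$ and over $J$.
\end{proof}

\section{The $\frac{2|G|}{3}$--Theorem}

We now prove Theorem \ref{main}. Since $S$ generates $G\neq\{0\}$, we have
$|S|\ge2$, and so $S\ne G$ by (\ref{room}). In the notation of Section 4, the
hypotheses and (\ref{size}) give
\begin{equation}\label{sizes}
uh\le|B|=|S|-1<(u+1)h,\qquad |T|>|B|,\qquad |D|\ge|B|.
\end{equation}
In particular $|G|\ge|T|+|B|>2uh$, so $2u<|G/H|$.

\medskip
{\bf Claim 1.} {\em $\phi(S)$ is an arithmetic progression.}

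We may assume $u\ge2$, so that $|T|\ge2h$ and $|D|\ge2h$. We first find sets
$I\subset\phi(T)$ and $J\subset\phi(D)$ with
\begin{equation}\label{sep}
|I|\ge2,\qquad|J|\ge2,\qquad(I+\phi(S))\cap J=\emptyset.
\end{equation}
Let $w$ be the largest of all the numbers $t(j)$ and $d(j)$. If $w=d(j)$ for
some $j$, let $J$ consist of $j$ and one other element of $\phi(D)$. By
(\ref{winD}), fewer than $2h-w$ elements of $T$ lie over $J-\phi(S)$. The
remaining elements of $T$ number more than $w$, so they meet at least two
cosets, which we take for $I$. If $w=t(i)$ for some $i$, exchange the roles of
$T$ and $D$ and use (\ref{winT}).

Enlarge $J$ to $\phi(D)\setminus(I+\phi(S))$, and then enlarge $I$ to
$\phi(T)\setminus(J-\phi(S))$. This preserves (\ref{sep}), and now
$$\phi(D)\setminus J\subset I+\phi(S),\qquad
\phi(T)\setminus I\subset J-\phi(S).$$
The sets $I$ and $J$ are disjoint. Let $M$ be the complement of their union in
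$G/H$. Then $M\cap\phi(D)\subset I+P$ and $M\cap\phi(T)\subset J-P$. By Lemma
\ref{count},
$$(u+1)h>|B|=b(I)+b(J)+b(M)\ge d(M)+t(M)+b(M)=h|M|.$$
Hence $|M|\le u$. The set $I+\phi(S)$ misses $J$, so it lies in $I\cup M$ and
has at most $|I|+u$ elements. Proposition \ref{ap}, with $A=I$, proves the
claim.

\medskip
Replace $S$ by $S-s$, where $s\in S$ lies over the end of the progression that
carries more elements of $S$ (either end in case of a tie). This affects neither
the hypotheses nor the conclusion. From now on $P$, $B$ and $D$ refer to the new
set $S$. Since $\phi(S)$ generates $G/H$, we may identify $G/H$ with $\mathbb Z$
or $\mathbb Z/q\mathbb Z$ in such a way that
$$\phi(S)=\{0,1,\dots,u\},\qquad P=\{1,\dots,u\},\qquad|S_0|\ge|S_u|.$$

{\bf Claim 2.} {\em There is an $m\in\phi(T)$ with $t(m+P)=0$.}

Suppose not. Then every element of $\phi(T)$ is followed by another within $u$
steps, so $G/H$ is finite and $\phi(T)+P=G/H$.

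By Lemma \ref{count}, $t(\phi(D)-P)\le|B|<|T|$. Hence $\phi(D)-P\ne G/H$, which
means that some $u$ consecutive elements lie outside $\phi(D)$. Moving backwards
from them, we reach a $j\in\phi(D)$ such that $j+P$ misses $\phi(D)$. Since
$j\in\phi(T)+P$, Lemma \ref{count} gives $b(j)\ge t(j-P)>0$. On the other hand,
$I=\phi(T)\setminus\{j\}$ still satisfies $\phi(D)\subset I+P$. Therefore
$$|D|=d(I+P)\le b(I)\le|B|-b(j)<|B|,$$
contrary to (\ref{sizes}).

\medskip
{\bf Claim 3.} {\em If $j\in\phi(T)\setminus\{m\}$, then $S+T$ contains the full
cosets over $j,j+1,\dots,j+u$, and $j+1\in\phi(T)$.}

Put $L=\{m,m+1,\dots,m+u\}$ and $r=|S|-uh$, so that $1\le r\le h$. By Lemma
\ref{count} and Claim 2,
$$b(L)=b(m)+b(m+P)\ge d(m+P)+b(m+P)=uh.$$
As $|B|=uh+r-1$, it follows that
\begin{equation}\label{outside}
b(i)<r\quad\mbox{for every } i\notin L.
\end{equation}
Any two of the $u+1$ parts $S_0,\dots,S_u$ together contain at least
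$|S|-(u-1)h=h+r$ elements. Thus $|S_0|+|S_k|\ge h+r$ for $1\le k\le u$. This
also holds for $k=0$, because $|S_0|\ge|S_u|$.

Let $j\in\phi(T)\setminus\{m\}$. Then $j\notin L$ by Claim 2, and
$t(j)+b(j)\ge|T_j+S_0|\ge|S_0|$. So, for $0\le k\le u$,
$$|T_j|+|S_k|\ge|S_0|+|S_k|-b(j)\ge h+r-b(j)>h.$$
By Lemma \ref{pigeon}, $T_j+S_k$ is the full coset over $j+k$.

If $j+1\notin\phi(T)$, we deduce that $b(j+1)=h\ge r$. Then
$j+1\in L\setminus\{m\}$ by (\ref{outside}), and so $j\in L$, a contradiction.
The claim is proved.

\medskip
By Claim 3, $\phi(T)$ is a progression with difference $1$ and last term $m$. It
contains $m-1$, since $|T|>h$. Define
$$S'=S_u\cup\phi^{-1}(\{0,\dots,u-1\}),\qquad
T'=T_m\cup\phi^{-1}(\phi(T)\setminus\{m\}).$$
Every element of $S'+T'$ outside $S_u+T_m$ lies over some $j+k$ with
$j\in\phi(T)\setminus\{m\}$ and $0\le k\le u$, because $m+k=(m-1)+(k+1)$ for
$k<u$. By Claim 3, it belongs to $S+T$. As $S\subset S'$ and $T\subset T'$, we
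obtain $S'+T'=S+T$. This set is aperiodic, so Kneser's Theorem gives
$$|S'|+|T'|-1\le|S+T|=|S|+|T|-1.$$
Hence $S=S'$ and $T=T'$, which completes the proof of Theorem \ref{main}.
\ \rule{1mm}{2mm}

\end{document}
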